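\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}^{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\a{\alpha}
\def\s{\sigma}
\def\v{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\subjclass[2020]{60B20 (primary), 33C52, 46L53, 60F17 (secondary)}
\keywords{Dunkl process, Dyson Brownian motion, $\beta$-ensemble, matrix model, commuting matrices, braided independence, invariance principle}

\title[Additive models for Dunkl processes]{On additive matrix models for Dunkl processes and $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
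For every root system and every nonnegative multiplicity we construct a sum of independent Gaussian increments, with values in commuting tuples of real symmetric matrices, whose joint spectrum converges to the Dunkl process as the size grows. In particular, Dyson's Brownian motion has an additive matrix model for all $\beta>0$. The construction rests on an associative addition of commuting tuples, for which we prove an invariance principle.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Dyson \cite{Dy} showed that the eigenvalues of a real, complex or quaternionic self-adjoint matrix with Brownian entries form a diffusion, with repulsion parameter $\beta=1,2$ or $4$. This diffusion makes sense for every $\beta>0$. It also makes sense for every root system and multiplicity function, as the radial part of the Dunkl process. Apart from the multiplicities that come from symmetric spaces, however, one loses Dyson's explanation of it: the process is no longer known to be the spectrum of a sum of independent increments. The present paper supplies such an additive model for all root systems, crystallographic or not, and all nonnegative multiplicities.

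Several matrix models for general $\beta$ are available, but they are not additive. The tridiagonal matrices of Dumitriu and Edelman \cite{DE} have $\chi$-distributed entries, and their dynamic versions \cite{HP} solve nonlinear equations. In the models of Allez and Guionnet \cite{AG}, for $\beta\le2$, and of Huang, Inauen and Menon \cite{HIM}, for all $\beta$, the noise depends on the current eigenvectors; see also Mundo \cite{Mu}. Edelman's method of ghosts \cite{Ed} calculates formally as if an additive model existed. In the absence of one, sums are defined by multiplying Bessel generating functions, see \cite{GM,PX}, and the positivity of that operation is a well-known conjecture \cite{R2,GM}. The new feature of our model is that the increments are fixed matrices multiplied by independent scalars. To our knowledge, no model of this kind was known for general $\beta$.

We recall the Dunkl setting; an account of it can be found in \cite{RV2}. Let $G$ be a finite subgroup of $O(d)$, with unit $e$. For $\a\in\RR$ with $|\a|^2=2$ put $\s_\a x=x-\ip{\a}{x}\a$. Let $R$ be the set of those $\a$ for which $\s_\a\in G$, and let $R_+$ contain one element of each pair $\pm\a$. Every normalized root system arises in this way. A multiplicity is a $G$-invariant function $k\colon R\to[0,\infty)$ with $k(-\a)=k(\a)$. The Dunkl Laplacian is
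$$
\Delta_k=\Delta+2\sum_{\a\in R_+}k(\a)\delta_\a,\qquad
\delta_\a f(x)=\frac{\ip{\nabla f(x)}{\a}}{\ip{\a}{x}}-\frac{f(x)-f(\s_\a x)}{\ip{\a}{x}^2},
$$
and the Dunkl process $Z$ is the Feller process on $\RR$ generated by $\frac12\Delta_k$. When $G$ is the group of permutations of coordinates and $k=\beta/2$, the ordered coordinates of $Z$ form Dyson's Brownian motion,
$$
d\lambda_i=dB_i+\frac\beta2\sum_{j\ne i}\frac{dt}{\lambda_i-\lambda_j}.
$$

Our starting point is to represent a point of $\RR$ as a joint eigenvalue of $d$ commuting matrices, instead of the whole spectrum of one matrix. The difficulty is then to add such tuples without destroying commutativity and without falling back on ordinary convolution. We achieve this by letting each increment reflect all the earlier ones. The main result, Theorem \ref{main}, states that the resulting sums converge to the Dunkl process. Theorem \ref{add} shows that reflections are the only nontrivial group elements that can be used in this way, and Theorem \ref{cont} gives an exact model in continuous time.

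The tools have several sources. The rule for multiplying the summands is the braided tensor product \cite{Ma}, which underlies braided independence \cite{FS}. Dunkl operators were related to algebras graded by reflections by Fomin and Kirillov \cite{FK} and by Bazlov and Berenstein \cite{BB}. Central limit theorems for twisted tensor products of Jordan--Wigner type are due to Speicher \cite{Sp}, see also Biane \cite{Bi}. The closest probabilistic precedent is the realization of Az\'ema martingales as quantum processes with independent increments, by Parthasarathy \cite{Pa} and Sch\"urmann \cite{Sc}. The kinship of Dunkl processes with Az\'ema martingales appears in the work of Gallardo and Yor \cite{GY}.

Section \ref{pre} describes the model, states the results and deduces the main theorem from an invariance principle. Section \ref{alg} deals with the addition of tuples and with its Markov property. The limit theorems, and the remaining statements, are proved in Section \ref{lim}.

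All Hilbert spaces are finite-dimensional, and $\tr$ is the trace normalized by $\tr 1=1$. We write $\id\otimes\tr$ for the normalized partial trace over the last tensor factor, and $e_1,\dots,e_d$ for the standard basis of $\RR$.

\section{Preliminaries and statement of results}\label{pre}

Put $w_k(y)=\prod_{\a\in R_+}|\ip{\a}{y}|^{2k(\a)}$ and $N=d+2\sum_{\a\in R_+}k(\a)$. We use the following facts from \cite{R1,RV1}. The transition probabilities of $Z$ are
\begin{equation}\label{heat}
p_t(x,dy)=c_k\,t^{-N/2}e^{-(|x|^2+|y|^2)/(2t)}E_k\big(x/\sqrt t,y/\sqrt t\,\big)\,w_k(y)\,dy,
\end{equation}
where the Dunkl kernel satisfies $0<E_k(x,y)\le e^{|x||y|}$ and $E_k(0,y)=1$. For every polynomial $P$,
\begin{equation}\label{poly}
\int_{\RR}P(y)\,p_t(x,dy)=\big(e^{t\Delta_k/2}P\big)(x),
\end{equation}
the exponential series being finite.

A \emph{commuting tuple} is a linear map $v\mapsto X_v$ from $\RR$ into a commuting family of Hermitian matrices. Its joint eigenvalues are the points $\lambda\in\RR$ such that $X_v\psi=\ip{\lambda}{v}\psi$ for some $\psi\ne0$ and all $v$. For a function $\v$ on $\RR$, the matrix $\v(X)$ multiplies such a vector $\psi$ by $\v(\lambda)$. The empirical joint spectral distribution $\mu_X$ is given by $\int\v\,d\mu_X=\tr\v(X)$.

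We now describe the model. Let
$$
\Omega=R\sqcup\big(G\times\{-1,1\}\times\{1,\dots,d\}\big),\qquad n=|\Omega|.
$$
The group $G$ acts on $R$ in the usual way, and on the second part of $\Omega$ by left multiplication in the first coordinate. To each $\omega\in\Omega$ we attach a vector $y(\omega)$ and a group element $s(\omega)$:
\begin{align*}
y(\a)&=\sqrt{nk(\a)/2}\;\a,& s(\a)&=\s_\a,\\
y(g,\varepsilon,i)&=\varepsilon\sqrt{n/(2|G|)}\;ge_i,& s(g,\varepsilon,i)&=e.
\end{align*}
Fix $x\in\RR$ and $m\ge1$. On the space with orthonormal basis $[g;\omega_1,\dots,\omega_m]$, where $g\in G$ and $\omega_j\in\Omega$, define
\begin{align*}
A_v[g;\omega_1,\dots,\omega_m]&=\ip{gx}{v}\,[g;\omega_1,\dots,\omega_m],\\
Y_{j,v}[g;\omega_1,\dots,\omega_m]&=\ip{y(\omega_j)}{v}\,[sg;s\omega_1,\dots,s\omega_{j-1},\omega_j,\dots,\omega_m],\qquad s=s(\omega_j).
\end{align*}
These are real symmetric matrices, since $s$ is an involution and $\omega_j$ is not moved.

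\begin{thm}\label{main}
Let $k$ be any multiplicity and let $x\in\RR$.
\begin{itemize}
\item[(a)] For all real $b_1,\dots,b_m$, the matrices $A_v+\sum_{j=1}^m b_jY_{j,v}$, $v\in\RR$, commute.
\item[(b)] Let $\zeta_1,\zeta_2,\dots$ be independent, identically distributed real random variables with $\E\zeta_1^2=1$, for instance standard Gaussian. Put
$$
X^m_v(t)=A_v+\frac1{\sqrt m}\sum_{j\le mt}\zeta_j\,Y_{j,v},\qquad 0\le t\le1.
$$
Almost surely, for all $0\le t_1<\dots<t_r\le1$ and all bounded continuous $\v_1,\dots,\v_r$,
$$
\lim_{m\to\infty}\tr\big[\v_1(X^m(t_1))\cdots\v_r(X^m(t_r))\big]=\E\big[\v_1(Z(t_1))\cdots\v_r(Z(t_r))\big].
$$
Here $Z$ is the Dunkl process started at $gx$, with $g$ uniformly distributed in $G$.
\end{itemize}
\end{thm}

In particular, for permutations, $k=\beta/2$ and $x=0$, the empirical joint spectral distribution of $X^m(1)$ converges almost surely to the Gaussian $\beta$-ensemble
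$$
c\prod_{i<j}|\lambda_i-\lambda_j|^\beta e^{-|\lambda|^2/2}\,d\lambda.
$$

Theorem \ref{main} is a special case of results on a general addition of tuples. A \emph{$G$-tuple} $Y$ consists of a Hilbert space $H$, a unitary representation $U$ of $G$ on $H$, and matrices $Y_v^g$, $g\in G$, depending linearly on $v\in\RR$, such that
\begin{itemize}
\item[(T1)] $(Y_v^g)^*=Y_v^{g^{-1}}$ and $U_hY_v^gU_h^{-1}=Y_{hv}^{hgh^{-1}}$;
\item[(T2)] $\tr\big(Y_{v_1}^{g_1}\cdots Y_{v_r}^{g_r}\big)=0$ whenever $g_1\cdots g_r\ne e$;
\item[(T3)] the matrices $Y_v=\sum_gY_v^g$ commute.
\end{itemize}
We call $g_1\cdots g_r$ the degree of the word in (T2). The simplest example is the orbit tuple $O(x)$. It acts on $\ell^2(G)$, with basis $[g]$ and the left regular representation, by $O(x)^e_v[g]=\ip{gx}{v}[g]$; its other components are zero.

The \emph{sum} of $G$-tuples $X$ and $Y$ acts on $H_X\otimes H_Y$, with the representation $U^X\otimes U^Y$. Its components are
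\begin{equation}\label{sum}
(X\boxplus Y)^g_v=X_v^g\otimes1+U_g^X\otimes Y_v^g.
\end{equation}
This operation is associative, because both bracketings of a triple sum give
$$
X_v^g\otimes1\otimes1+U_g\otimes Y_v^g\otimes1+U_g\otimes U_g\otimes W_v^g.
$$
We call $Y$ \emph{admissible} if $Y^g=0$ unless $g=e$ or $g$ is a reflection, and if there are matrices $C_\a$ with
$$
Y_v^{\s_\a}=\ip{\a}{v}\,C_\a,\qquad \a\in R,\quad v\in\RR.
$$

\begin{thm}\label{add}
Let $Y$ be a $G$-tuple. The sum $X\boxplus Y$ is a $G$-tuple for every $G$-tuple $X$ if and only if $Y$ is admissible. The sum of two admissible tuples is admissible.
\end{thm}

An admissible tuple is \emph{normalized} if $\tr Y^e_v=0$ and $\tr(Y_v^e)^2=|v|^2$ for all $v$. Its multiplicity is
$$
k(\a)=\tr C_\a^2.
$$
This is indeed a multiplicity: by (T1), $C_\a$ is Hermitian and $U_hC_\a U_h^{-1}=C_{h\a}$, and clearly $C_{-\a}=-C_\a$. If $G\ne\{e\}$ acts irreducibly, Schur's lemma shows that every admissible tuple with $Y^e\ne0$ is a scalar multiple of a normalized one.

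To an admissible $Y$ we attach a Markov kernel on $\RR$,
$$
K_Y\v(x)=\big\langle(\id\otimes\tr)\,\v\big(O(x)\boxplus Y\big)\,[e],[e]\big\rangle.
$$
Each $K_Y(x,\cdot)$ is a finitely supported probability measure. The next result says that the spectra of partial sums form a Markov chain with these transitions. In the language of \cite{BKS}, that chain is the classical version of the sequence of sums.

\begin{pro}\label{markov}
Let $S_0$ be a $G$-tuple and let $Y^{(1)},\dots,Y^{(m)}$ be admissible. Put $S_j=S_{j-1}\boxplus Y^{(j)}$, and let $S_j$ act on the space of $S_m$ by tensoring with identities. Then, for arbitrary functions $\v_0,\dots,\v_m$,
$$
\tr\big[\v_0(S_0)\cdots\v_m(S_m)\big]=\E\big[\v_0(\xi_0)\cdots\v_m(\xi_m)\big],
$$
where $\xi$ is the Markov chain with initial law $\mu_{S_0}$ and successive transitions $K_{Y^{(1)}},\dots,K_{Y^{(m)}}$.
\end{pro}

\begin{thm}\label{inv}
Let $Y$ be a normalized admissible tuple with multiplicity $k$. Let $b_{j,m}$, $1\le j\le m$, be real numbers such that
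$$
a_m(t):=\sum_{j\le mt}b_{j,m}^2\longrightarrow t,\qquad 0\le t\le1.
$$
Let $\xi^m$ be the Markov chain started at $x$ with transitions $K_{b_{j,m}Y}$. Then $(\xi^m_{\lfloor mt\rfloor})_{0\le t\le1}$ converges in law, in the Skorokhod topology, to the Dunkl process with multiplicity $k$ started at $x$. All finite-dimensional distributions and all mixed moments converge as well.
\end{thm}

Thus the limit depends on the summand only through the numbers $\tr C_\a^2$. We now deduce the main theorem from the last three results.

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ act on $H=\ell^2(\Omega)$ by permutations, and let $Y_v^g$ be multiplication by
$$
\omega\mapsto\ip{y(\omega)}{v}\,\chi_{\{s(\omega)=g\}}.
$$
Condition (T1) holds because $y(h\omega)=hy(\omega)$ and $s(h\omega)=hs(\omega)h^{-1}$. Condition (T3) holds because the matrices are diagonal. Moreover, $Y$ is of admissible form, with
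$$
C_\a=\sqrt{nk(\a)/2}\;\big(\chi_{\{\a\}}-\chi_{\{-\a\}}\big).
$$
Components of different degrees have disjoint supports. So a nonzero word of degree different from $e$ is a multiple of an odd power of some $C_\a$, and its trace is zero. This gives (T2). Finally, $\tr C_\a^2=k(\a)$, $\tr Y_v^e=0$, and
$$
\tr(Y_v^e)^2=\frac1{2|G|}\sum_{g,\varepsilon,i}\ip{ge_i}{v}^2=|v|^2.
$$
Hence $Y$ is a normalized admissible tuple with multiplicity $k$.

By \eqref{sum}, the matrices in (a) are those of $O(x)\boxplus b_1Y\boxplus\dots\boxplus b_mY$. Therefore (a) follows from Theorem \ref{add}. For (b), take $b_{j,m}=\zeta_j/\sqrt m$. By the strong law of large numbers, almost surely $a_m(t)\to t$ for every $t$. Fix such a realization. Proposition \ref{markov} turns the trace into an expectation for the chain with initial law $\mu_{O(x)}$, which is the law of $gx$. It remains to apply Theorem \ref{inv} to each starting point $gx$.
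\end{proof}

Letting $m\to\infty$ in all moments, not only in the time-ordered ones, gives an exact model.

\begin{thm}\label{cont}
For every multiplicity $k$ there are a unital $*$-algebra with a faithful tracial state $\tau$, and elements $X_v^g(I)$ with the following properties. Here $g\in G$, $v\in\RR$ and $I=(s,t]\subset(0,1]$, and the elements are linear in $v$ and additive in $I$.
\begin{itemize}
\item[(i)] For each $t$, the elements $X_v(t)=\sum_gX_v^g((0,t])$, $v\in\RR$, are self-adjoint and commute.
\item[(ii)] Joint moments do not change when all the intervals are translated.
\item[(iii)] If $I\subset(0,s]$ and $J\subset(s,1]$, then
$$
X_v^g(J)\,X_w^h(I)=X_{gw}^{ghg^{-1}}(I)\,X_v^g(J).
$$
Moreover, $\tau(ab)=\tau(a)\tau(b)$ whenever $a$ is a polynomial in increments before $s$ and $b$ is a polynomial in increments after $s$.
\item[(iv)] For $t_1<\dots<t_r$ and polynomials $P_1,\dots,P_r$,
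$$
\tau\big[P_1(X(t_1))\cdots P_r(X(t_r))\big]=\E\big[P_1(Z(t_1))\cdots P_r(Z(t_r))\big],
$$
where $Z$ is the Dunkl process started at $0$.
\end{itemize}
\end{thm}

In other words, every Dunkl process started at the origin is the classical version of a process with stationary, braided independent increments.

We close the section with some comments. First, the passage to the limit in Theorem \ref{main} cannot in general be avoided, even for a single linear functional of $Z(1)$.

\begin{pro}\label{nogo}
Assume that $k(\a)$ is irrational for some $\a\in R$, and let $Z$ start at $0$. Let $M_1,\dots,M_m$ be Hermitian matrices of any finite size, and let $\zeta_1,\dots,\zeta_m$ be independent standard Gaussian variables. Then the mean empirical spectral distribution of $\sum_j\zeta_jM_j$ differs from the law of $\ip{\a}{Z(1)}$.
\end{pro}

Next, the model is affine in $x$ and in $\sqrt k$. Convexity arguments for matrices can therefore be transferred to Dunkl processes. Here is an illustration.

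\begin{cor}\label{convex}
Let $\v$ be a convex function on $\RR$ of polynomial growth, and let $Z$ be as in Theorem \ref{main}. Then $\E\v(Z(1))$ is a jointly convex function of $x$ and $\sqrt k$.
\end{cor}

For example, the expected top particle of Dyson's Brownian motion at time $1$ is jointly convex in the initial configuration and in $\sqrt\beta$.

\begin{rem}
For the tuple used in Theorem \ref{main}, one step of the chain $K_{bY}$ is explicit. Choose $\omega\in\Omega$ uniformly. If $s(\omega)=e$, move from $x$ to $x+by(\omega)$. If $\omega=\a$, keep the component of $x$ orthogonal to $\a$, and replace $\ip{\a}{x}$ by
$$
\pm\sqrt{\ip{\a}{x}^2+2nk(\a)b^2},
$$
with the probabilities that preserve the mean. This follows from the fact that $O(x)_\a$ anticommutes with $U_{\s_\a}$.
\end{rem}

\begin{rem}
The model has two limitations. Its matrices have size $|G|\,n^m$, and a configuration of the $\beta$-ensemble appears as one joint eigenvalue, not as the spectrum of a $d\times d$ matrix. Also, $\mu_{X\boxplus Y}$ depends on the components $Y^g$, not merely on $\mu_X$ and $\mu_Y$. Hence $\boxplus$ is not the addition defined by Bessel generating functions, and we do not prove the positivity conjecture of \cite{R2,GM}.
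\end{rem}

\section{Addition of tuples and the Markov property}\label{alg}

Throughout this section $U=U^X$. Summing (T1) over $g$ gives the rule
\begin{equation}\label{cov}
U_hX_v=X_{hv}U_h,
\end{equation}
which will be used repeatedly.

\begin{proof}[Proof of Theorem \ref{add}]
Let $X$ and $Y$ be arbitrary $G$-tuples. Condition (T1) for $X\boxplus Y$ is immediate from \eqref{sum}.

To verify (T2), expand a word of degree $g$ in the components of $X\boxplus Y$. In each term, move all the matrices $U$ in the first tensor factor to the right, using $U_hX_v^f=X_{hv}^{hfh^{-1}}U_h$. This does not change the ordered product of the group elements involved. The term thus becomes $aU_h\otimes b$, where $b$ is a word of degree $h$ in $Y$ and $a$ is a word of degree $gh^{-1}$ in $X$. Its trace is $\tr(aU_h)\tr b$. This vanishes unless $h=e$, and for $h=e$ it vanishes unless $g=e$.

It remains to examine (T3). Put $\widetilde Y_v=\sum_gU_g\otimes Y_v^g$. Then
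$$
[\widetilde Y_v,\widetilde Y_w]=\sum_{f\in G}U_f\otimes F_f,\qquad
F_f=\sum_{gh=f}\big(Y_v^gY_w^h-Y_w^gY_v^h\big).
$$
By (T1) and (T2), the matrices $F_f$ are mutually orthogonal for the trace inner product. Their sum is $[Y_v,Y_w]=0$, so each of them is zero. Consequently the matrices $S_v=X_v\otimes1+\widetilde Y_v$ of the sum satisfy, by \eqref{cov},
\begin{align}\nonumber
[S_v,S_w]&=[X_v\otimes1,\widetilde Y_w]-[X_w\otimes1,\widetilde Y_v]\\\label{comm}
&=\sum_g\big(X_{v-gv}U_g\otimes Y_w^g-X_{w-gw}U_g\otimes Y_v^g\big).
\end{align}

Suppose that $Y$ is admissible. The term with $g=e$ is zero. For $g=\s_\a$ we have $v-gv=\ip{\a}{v}\a$, so both expressions in the bracket equal
$$
\ip{\a}{v}\ip{\a}{w}\,X_\a U_{\s_\a}\otimes C_\a.
$$
Hence (T3) holds. If $X$ is also admissible, \eqref{sum} shows that the sum is admissible.

Conversely, suppose that \eqref{comm} vanishes for $X=O(x)$ and all $x$. Its block in row $[e]$ and column $[g^{-1}]$ gives
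\begin{equation}\label{rank}
\ip{x}{v-gv}\,Y_w^g=\ip{x}{w-gw}\,Y_v^g,\qquad x,v,w\in\RR.
\end{equation}
Assume first that $1-g$ has rank at least two, and fix $w$. Choose $v$ such that $v-gv$ is not a multiple of $w-gw$. Then choose $x$ orthogonal to $w-gw$ but not to $v-gv$. Now \eqref{rank} gives $Y_w^g=0$. If $1-g$ has rank one, then $g=\s_\a$ for some $\a\in R$. Taking $x=w=\a$ in \eqref{rank}, we get $Y_v^g=\ip{\a}{v}Y_\a^g/2$. Thus $Y$ is admissible.
\end{proof}

The following lemma is where the Dunkl Laplacian appears.

\begin{lem}\label{kernel}
Let $Y$ be admissible.
\begin{itemize}
\item[(a)] For every $G$-tuple $X$ and every function $\v$,
$$
(\id\otimes\tr)\,\v(X\boxplus Y)=(K_Y\v)(X).
$$
\item[(b)] On polynomials, $K_{bY}=\sum_{r\ge0}b^rD_r$ for all real $b$. The linear operator $D_r$ does not depend on $b$ and lowers the degree by at least $r$, and $D_0$ is the identity.
\item[(c)] If $Y$ is normalized and has multiplicity $k$, then $D_1=0$ and $D_2=\frac12\Delta_k$.
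\end{itemize}
\end{lem}

\begin{proof}
Let $P(x)=\ip{v}{x}^l$. Then
$$
P(X\boxplus bY)=\Big(X_v\otimes1+b\sum_gU_g\otimes Y_v^g\Big)^l.
$$
The coefficient of $b^r$ is the sum of the terms
$$
X_v^{a_0}U_{g_1}X_v^{a_1}\cdots U_{g_r}X_v^{a_r}\otimes Y_v^{g_1}\cdots Y_v^{g_r},\qquad a_0+\dots+a_r=l-r,
$$
where $a_0,\dots,a_r$ denote ordinary powers. Put $h_0=e$ and $h_i=g_1\cdots g_i$. By \eqref{cov}, the first tensor factor equals $(X_{h_0v})^{a_0}\cdots(X_{h_rv})^{a_r}U_{h_r}$. By (T2), only the terms with $h_r=e$ survive the partial trace. Therefore
$$
(\id\otimes\tr)\,P(X\boxplus bY)=\sum_{r=0}^lb^rQ_r(X),
$$
where
\begin{equation}\label{Q}
Q_r(x)=\sum_{g_1\cdots g_r=e}\tr\big(Y_v^{g_1}\cdots Y_v^{g_r}\big)\sum_{a_0+\dots+a_r=l-r}\;\prod_{i=0}^r\ip{h_iv}{x}^{a_i}.
\end{equation}
The polynomial $Q_r$ is homogeneous of degree $l-r$ and does not depend on $X$. The choice $X=O(x)$ shows that $K_{bY}P=\sum_rb^rQ_r$.

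Powers of linear forms span all polynomials. So we have proved (b), and also (a) for polynomials. The identity in (a) involves the values of $\v$ at finitely many points only. It therefore extends to all $\v$ by polynomial interpolation.

We turn to (c). For $r=1$, formula \eqref{Q} contains only the factor $\tr Y_v^e=0$. For $r=2$, it contains the pairs $(g_1,g_2)=(e,e)$ and $(\s_\a,\s_\a)$, $\a\in R_+$. The first pair contributes
$$
\binom l2|v|^2\ip{v}{x}^{l-2}=\tfrac12\Delta P(x).
$$
For the pair $(\s_\a,\s_\a)$, put $p=\ip{v}{x}$ and $q=\ip{v}{\s_\a x}$, so that $q-p=-\ip{\a}{v}\ip{\a}{x}$. We use the divided difference identity
$$
(q-p)^2\sum_{a_0+a_1+a_2=l-2}p^{a_0+a_2}q^{a_1}=q^l-p^l-lp^{l-1}(q-p).
$$
Its right-hand side equals $P(\s_\a x)-P(x)+\ip{\nabla P(x)}{\a}\ip{\a}{x}$, that is, $\ip{\a}{x}^2\delta_\a P(x)$. Since $\tr(Y_v^{\s_\a})^2=\ip{\a}{v}^2k(\a)$, this pair contributes $k(\a)\delta_\a P(x)$. Altogether, $Q_2=\frac12\Delta_kP$.
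\end{proof}

\begin{proof}[Proof of Proposition \ref{markov}]
By Theorem \ref{add}, each $S_j$ is a $G$-tuple. The matrices $\v_0(S_0),\dots,\v_{m-1}(S_{m-1})$ act trivially on the last tensor factor. Taking the partial trace over that factor and using Lemma \ref{kernel}(a), we get
$$
\tr\big[\v_0(S_0)\cdots\v_m(S_m)\big]=\tr\big[\v_0(S_0)\cdots\v_{m-2}(S_{m-2})\,(\v_{m-1}K_{Y^{(m)}}\v_m)(S_{m-1})\big].
$$
The expectations for the chain satisfy the same recursion. The two sides agree when $m=0$, so the result follows by induction.
\end{proof}

\section{Limit theorems}\label{lim}

\subsection{The invariance principle}

\begin{proof}[Proof of Theorem \ref{inv}]
Write $b_j=b_{j,m}$ and $\xi^m(t)=\xi^m_{\lfloor mt\rfloor}$. The functions $a_m$ are nondecreasing and their limit is continuous. Hence
$$
\eta_m:=\sup_t|a_m(t)-t|\to0,
$$
and in particular $\max_j|b_j|\to0$.

{\bf Step 1: moments.} Fix a norm on the space of polynomials of degree at most $l$. By Lemma \ref{kernel}, on this space and for $|b|\le1$,
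$$
\big\|K_{bY}-e^{b^2\Delta_k/2}\big\|\le C|b|^3,\qquad
\|K_{bY}\|\le e^{Cb^2},\qquad \big\|e^{b^2\Delta_k/2}\big\|\le e^{Cb^2},
$$
with $C$ independent of $b$. Replace the factors of a product one at a time. For $s<t$ and large $m$ this gives
$$
\Big\|\prod_{ms<j\le mt}K_{b_jY}-e^{(a_m(t)-a_m(s))\Delta_k/2}\Big\|
\le Ce^{Ca_m(1)}a_m(1)\max_j|b_j|\longrightarrow0.
$$
So the transition operator from time $s$ to time $t$ converges on polynomials to $e^{(t-s)\Delta_k/2}$. The Markov property and \eqref{poly} now yield
\begin{equation}\label{mom}
\E\prod_{i=1}^rP_i\big(\xi^m(t_i)\big)\longrightarrow\E\prod_{i=1}^rP_i\big(Z(t_i)\big)
\end{equation}
for all polynomials $P_i$ and all $t_1<\dots<t_r$. By \eqref{heat}, each $Z(t_i)$ has finite exponential moments. Hence the law of $(Z(t_1),\dots,Z(t_r))$ is determined by its moments, and the finite-dimensional distributions converge.

{\bf Step 2: tightness.} By Lemma \ref{kernel}, $K_{bY}$ fixes linear functions. Since $\frac12\Delta_k|x|^2=N$, it maps $|x|^2$ to $|x|^2+Nb^2$. Thus both $\xi^m(t)$ and $|\xi^m(t)|^2-Na_m(t)$ are martingales. Doob's inequality bounds $\E\sup_t|\xi^m(t)|^2$ uniformly in $m$. For a stopping time $T\le1$ and $\delta>0$, put $T'=\min\{T+\delta,1\}$. Optional stopping gives
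$$
\E|\xi^m(T')-\xi^m(T)|^2=N\,\E\big[a_m(T')-a_m(T)\big]\le N(\delta+2\eta_m).
$$
Aldous' criterion \cite{Al} shows that the processes are tight. Together with Step 1, this proves the theorem.
\end{proof}

\subsection{The model in continuous time}

\begin{proof}[Proof of Theorem \ref{cont}]
Let $Y$ be the tuple from the proof of Theorem \ref{main}. On $H^{\otimes m}$ put
$$
Y_{j,v}^g=U_g^{\otimes(j-1)}\otimes Y_v^g\otimes1^{\otimes(m-j)},\qquad
X_v^{m,g}(I)=\frac1{\sqrt m}\sum_{j/m\in I}Y_{j,v}^g.
$$
By (T1),
\begin{equation}\label{braid}
Y_{j,v}^g\,Y_{i,w}^h=Y_{i,gw}^{ghg^{-1}}\,Y_{j,v}^g,\qquad i<j.
\end{equation}
This rule rewrites any word $Y_{j_1,v_1}^{g_1}\cdots Y_{j_r,v_r}^{g_r}$ with its indices in nondecreasing order. The new vectors and degrees depend on $j_1,\dots,j_r$ only through their relative order.

The trace of a word with nondecreasing indices is the product, over the distinct indices, of the traces of the corresponding words in $Y$. To see this, take partial traces starting from the last factor. By (T2), at each stage either the result is zero or the accompanying matrix $U$ is the identity.

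It follows that the trace of any word depends on its indices only through their relative order. It also vanishes if some index occurs exactly once, because $\tr Y_v^g=0$ for all $g$ and $v$.

Now expand
$$
\tr\big[X_{v_1}^{m,g_1}(I_1)\cdots X_{v_r}^{m,g_r}(I_r)\big].
$$
Only the terms in which every index occurs at least twice contribute. Those in which some index occurs at least three times number $O(m^{(r-1)/2})$, and are negligible. Each remaining order pattern is a two-to-one map $\pi$ of $\{1,\dots,r\}$ onto $\{1,\dots,r/2\}$. The number of terms with pattern $\pi$, divided by $m^{r/2}$, tends to the volume of
$$
\{u_1<\dots<u_{r/2}:\ u_{\pi(i)}\in I_i\ \text{ for } i=1,\dots,r\}.
$$
Hence all mixed moments converge, and the limits are invariant under translation of the intervals.

The limits define a tracial state $\tau$ on the free algebra generated by the symbols $X_v^g(I)$, with the involution $X_v^g(I)^*=X_v^{g^{-1}}(I)$. By the Cauchy--Schwarz inequality and traciality, $\{a:\tau(a^*a)=0\}$ is a two-sided $*$-ideal. We pass to the quotient, on which $\tau$ is faithful. Every polynomial relation valid for all $m$ holds in the quotient.

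This gives linearity and additivity, and also (i), by Theorem \ref{add}. Item (ii) has just been proved. Item (iii) follows from \eqref{braid} and the factorization of traces. Item (iv) follows from Proposition \ref{markov}, with $S_0$ the zero tuple on $\mathbb C$, and from \eqref{mom}.
\end{proof}

\subsection{The remaining statements}

\begin{proof}[Proof of Proposition \ref{nogo}]
Put $M(\theta)=\sum_j\theta_jM_j$, and suppose that the two laws coincide. The law of $\ip{\a}{Z(1)}$ has no atom at $0$, so $\det M$ is not identically zero. By \eqref{heat}, for $s>0$ the moment $\E|\ip{\a}{Z(1)}|^{-s}$ is finite exactly when $s<2k(\a)+1$. On the other hand,
$$
\E\tr|M(\zeta)|^{-s}=\E|\zeta|^{-s}\int_{S^{m-1}}\tr|M(\theta)|^{-s}\,d\theta,
$$
where $d\theta$ is the normalized surface measure. The first factor is finite exactly when $s<m$.

The integrand is comparable with $(\tr M(\theta)^{-2})^{s/2}=(P(\theta)/Q(\theta))^{s/2}$, where $P$ and $Q$ are nonzero homogeneous polynomials. We apply Hironaka's resolution of singularities, as in \cite{At}. After a proper analytic change of variables, one-to-one outside a null set, the functions $P$, $Q$ and the Jacobian are monomials times nonvanishing factors in each of finitely many charts. Finiteness of the integral therefore amounts to finitely many linear inequalities in $s$ with rational coefficients. Thus the supremum of the $s$ for which $\E\tr|M(\zeta)|^{-s}<\infty$ is rational. This contradicts the irrationality of $2k(\a)+1$.
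\end{proof}

\begin{proof}[Proof of Corollary \ref{convex}]
Take $\zeta_j=1$ in Theorem \ref{main}. The commuting tuple $X=X^m(1)$ acts on a space independent of $(x,k)$ and is affine in $(x,\sqrt k)$. Suppose that $X=\theta X'+(1-\theta)X''$ for three such tuples, with $0\le\theta\le1$.

Let $\psi$ be a unit joint eigenvector of $X$, with eigenvalue $\lambda$. Then $\lambda=\theta\lambda'+(1-\theta)\lambda''$, where $\lambda'$ and $\lambda''$ are the barycenters of the spectral measures of $X'$ and $X''$ in the state $\psi$. Jensen's inequality gives
$$
\v(\lambda)\le\theta\ip{\v(X')\psi}{\psi}+(1-\theta)\ip{\v(X'')\psi}{\psi}.
$$
Averaging over an orthonormal eigenbasis of $X$, we see that $\tr\v(X^m(1))$ is convex in $(x,\sqrt k)$. By Theorem \ref{inv}, the measures $\mu_{X^m(1)}$ converge weakly and have bounded moments of every order. Hence $\tr\v(X^m(1))\to\E\v(Z(1))$, and convexity passes to the limit.
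\end{proof}

\end{document}
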